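# Local anomalies are detected at a fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreiro Pérez proved that a local gravitational or mixed anomaly cancels if and only if its anomaly polynomial vanishes. He deduced this from an injectivity theorem for the truncated Weil algebra, which rests on Gelfand–Fuks cohomology. We prove the cancellation theorem without Lie algebra cohomology, by integrating by parts and evaluating at a zero of a vector field. We also give an independent short proof of the injectivity theorem in all degrees, in which division by a determinant replaces invariant theory.

## 1. The theorems

Let $M$ be a closed, connected, oriented manifold of dimension $n\ge1$, and let $P\to M$ be a principal bundle for a Lie group $G$. The purely gravitational case is $G=1$.

Let $\mathcal F$ be the convex space of fields $s=(g,A)$, where $g$ is a Riemannian metric and $A$ is a connection on $P$. Let $J$ be the bundle of infinite jets of fields. Forms on $J$ have finite jet order.

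The identity component $\mathcal G$ of $\operatorname{Aut}P$ acts on $\mathcal F$ and on $J$. An element $X\in\operatorname{aut}P=\Gamma(TP/G)$ and the vector fields it induces are denoted by the same letter. *Invariant* means $\mathcal G$-invariant, or equivalently killed by every $L_X$. Put
$$K=SO(n)\times G,\qquad \mathfrak l=\mathfrak{gl}_n\oplus\mathfrak g=\mathfrak k\oplus\mathfrak p,$$
where $\mathfrak k$ is the Lie algebra of $K$ and $\mathfrak p$ is the space of symmetric matrices.

Let $\mathcal O\to J$ be the principal $K$-bundle whose fibre over $j_x(g,A)$ consists of an oriented $g$-orthonormal frame at $x$ and a point of $P_x$. It carries a tautological invariant form $\Theta\in\Omega^1(\mathcal O,\mathfrak l)$. Over $j_x(g,A)$, this is the pull-back from $FM\times_MP$ of the connection form given by the Levi-Civita connection of $g$ and by $A$. The $\mathfrak k$-component $\theta$ of $\Theta$ is an invariant connection on $\mathcal O$, whose curvature we call $F$. In the notation of [1], $\Theta=(\boldsymbol\omega_{\rm hor},\mathbb A)$ and $\theta=(\boldsymbol\omega,\mathbb A)$.

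Pulling back along $M\times\mathcal F\to J$ and integrating over $M$ gives a map
$$\textstyle\int:\Omega^{n+q}(J)\to\Omega^q(\mathcal F).$$
We choose its sign so that it commutes with $d$ and $\iota_X$. The forms in its image are called *local*.

For a $K$-invariant polynomial $Q$ on $\mathfrak k$, the equivariant Chern–Weil form
$$Q_{\mathcal G}(X)=Q(F-\theta(X))$$
is closed under the Cartan differential $D=d-\iota_X$ [11, §7.1]. If $n$ is even and $Q$ is homogeneous of degree $n/2+1$, then
$$\textstyle\int Q_{\mathcal G}(X)=\omega+\mu(X),\qquad d\omega=0,\qquad \iota_X\omega=d\mu(X),$$
where $\omega$ is a 2-form and $\mu(X)$ is a function on $\mathcal F$. This is the *anomaly* with polynomial $Q$. For chiral Dirac operators one takes, as in [1], the polynomial $Q=[\hat A\,\mathrm{ch}]_{n/2+1}$ supplied by the families index theorem.

**Theorem A (anomaly cancellation; [1, Part II]).** *For $n$ even and $Q$ of degree $n/2+1$, the following are equivalent.*

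1. *$Q=0$.*
2. *The anomaly cancels: $\omega+\mu=D\rho$ for a local invariant 1-form $\rho$.*
3. *The first obstruction vanishes: $\omega=d\rho$ for a local invariant 1-form $\rho$.*
4. *The BRST class vanishes: there are a local 1-form $\rho$ and a local function $\Lambda$ with $d\rho=\omega$ and $\mu(X)+\rho(X)=L_X\Lambda$ for all $X$.*

The form $\Theta$ defines a Weil homomorphism from $W(\mathfrak l)=\bigwedge\mathfrak l^*\otimes S\mathfrak l^*$ to $\Omega(\mathcal O)^{\mathcal G}$. In a local trivialization of $FM\times_MP$, it is represented by a form $\Theta_i\,dx^i$. Its curvature therefore lies in the ideal generated by the $dx^i$, and the homomorphism factors through
$$W_{(n)}(\mathfrak l)=\textstyle\bigwedge\mathfrak l^*\otimes (S\mathfrak l^*/S^{>n}\mathfrak l^*).$$
Call the resulting map $\alpha$. It sends $\mathfrak k$-basic elements to $\Omega(J)^{\mathcal G}$. (If $G$ is disconnected, read the target in part 1 below as the larger complex of invariant $\mathfrak k$-basic forms on $\mathcal O$.)

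**Theorem B (injectivity; [1, Part I]).**

1. *The map $\alpha:H(W_{(n)}(\mathfrak l),\mathfrak k)\to H(\Omega(J)^{\mathcal G})$ is injective in every degree.*
2. *If $Q\neq0$ is homogeneous of degree $k\le n$, then $Q(F)$ has no invariant primitive on $J$.*

## 2. Earlier proofs and what is new

The proof in [1] derives Theorem A from Theorem B. It uses four substantial inputs:

- the interior Euler operator and the exactness of the invariant variational bicomplex [3];
- the Gelfand–Fuks theorem on formal vector fields [4];
- Hamasaki's extension of that theorem to principal bundles [5];
- the computation of the cohomology of relative truncated Weil algebras.

The later paper [2] builds on the same results. The proofs of the Gelfand–Fuks theorem and its extension that I know, including the modern accounts [6, 7], use Weyl's description of tensor invariants and the Hochschild–Serre spectral sequence.

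In physics, anomalies are classified by a long computation of local BRST cohomology [8]. There is also a short nontriviality argument for gauge anomalies (see [9, Appendix C]). It descends to the transgression of $Q$ in Lie algebra cohomology. That transgression vanishes on products such as $p_1^2$ or $p_1c_1$, so the argument does not give Theorem A.

To my knowledge, two things are new here.

**A fixed-point proof of Theorem A (§4).** We carry out the descent in the Cartan complex, keeping the variable $X$. Its bottom term is then $Q$ itself, whereas the bottom term of a coboundary vanishes at every zero of $X$. The proof needs one lemma on integration by parts and does not use Theorem B.

**A determinant proof of Theorem B (§5).** An invariant cochain vanishes wherever a certain determinant does, and dividing by that determinant produces the corresponding Weil polynomial. The argument treats gravitational and gauge fields together. It needs no classification of invariants, no spectral sequence, and no computation of the cohomology of the Weil algebra.

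The remaining ingredients are known. They are credited where they occur and proved in full.

## 3. The flat jet

Fix an oriented chart centred at $x_0\in M$, with values in $V=\mathbb R^n$, and trivialize $P$ over it. Let $\sigma\in J$ be the jet at $x_0$ of the Euclidean metric and the trivial connection. Let $o\in\mathcal O$ be the point over $\sigma$ given by the standard frame and $1\in G$.

Near $x_0$, an element $X\in\operatorname{aut}P$ is a function $(\zeta,\phi)$ with values in $V\oplus\mathfrak g$. Every germ occurs, by using a cutoff. Both connections at $\sigma$ are trivial, so
$$\Theta_o(X)=\lambda(X):=(\zeta'(0),\phi(0))\in\mathfrak l. \tag{1}$$

Identify $Z=(B,y)\in\mathfrak l$ with the germ $x\mapsto(Bx,y)$. If $Z\in\mathfrak k$, its flow fixes $x_0$, the Euclidean metric and the trivial connection. Hence
$$Z\text{ vanishes at }\sigma\in J,\quad\text{and}\quad\theta_o(Z)=Z\qquad(Z\in\mathfrak k). \tag{2}$$

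## 4. Proof of Theorem A

A *differential polynomial* is a map $X\mapsto\gamma(X)\in\Omega(J)$ which, in coordinates, is a polynomial in finitely many derivatives of $X$, with forms on $J$ as coefficients. Give $X$ degree 2. The $\mathcal G$-equivariant differential polynomials form a complex $(\mathcal A,D)$, which contains $Q_{\mathcal G}$.

A *local equivariant form* on $\mathcal F$ is an equivariant form that is the integral of some differential polynomial, not necessarily equivariant.

On $M\times\mathcal F$, each $\gamma\in\mathcal A$ splits into components of type $(p,q,r)$. Here $p$ is the degree along $M$, $q$ is the degree along $\mathcal F$, and $r$ is the polynomial degree in $X$. After polarizing in $X$, such a component is the same thing as an equivariant expression
$$\gamma(s;h_1,\dots,h_q,X_1,\dots,X_r)\in\Omega^p(M)$$
of the following kind. It is a multilinear differential operator, alternating in the field variations $h_a$ and symmetric in the $X_b$, whose coefficients depend smoothly on a finite jet of $s$.

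If $d_M$ denotes the exterior derivative of this $p$-form on $M$, then
$$D=d_M+(\text{terms that do not raise }p). \tag{3}$$

The next lemma is the covariant algebraic Poincaré lemma (compare [3, 10]).

**Lemma 1.** *Let $\gamma\in\mathcal A$ have type $(p,q,r)$ with $q+r>0$. Suppose that $d_M\gamma=0$ if $p<n$, and that $\int\gamma=0$ if $p=n$. Then $\gamma=d_M\beta$ for some $\beta\in\mathcal A$ of type $(p-1,q,r)$. For $p=0$ this means $\gamma=0$.*

*Proof.* Single out one of the $q+r$ arguments and call it $z$. It is a section of $S^2T^*M\oplus(T^*M\otimes\operatorname{ad}P)$, or of $TP/G$, which $A$ splits as $TM\oplus\operatorname{ad}P$. In both cases $s$ determines covariant derivatives $\nabla^iz$, locally and equivariantly.

Let $\gamma$ have order at most $N$ in $z$. Its symbol $T(\xi)$ of order $N$ is a homogeneous polynomial in $\xi\in T^*M$, whose values are $p$-forms depending linearly on $z$. We have $\xi\wedge T=0$. For $p<n$ this expression is the symbol of $d_M\gamma$, and for $p=n$ it vanishes automatically.

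Put $\kappa=\sum_i\iota_{\partial_i}\,\partial/\partial\xi_i$, an operator independent of coordinates. Euler's identity gives
$$(N+n-p)\,T=\kappa(\xi\wedge T)+\xi\wedge\kappa T=\xi\wedge\kappa T. \tag{4}$$

If $N>0$, contract $\kappa T/(N+n-p)$ with $\nabla^{N-1}z$ to obtain an equivariant expression $\beta_N$. By (4), $\gamma-d_M\beta_N$ has order less than $N$ in $z$. It satisfies the same hypothesis, so we can repeat until $N=0$.

Now let $N=0$. If $p<n$, then (4) gives $T=0$. If $p=n$, then $\int_MTz=0$ for every $z$, and again $T=0$.

Thus $\gamma=d_M\sum_N\beta_N$. Alternating $\sum_N\beta_N$ in the $h_a$ and symmetrizing it in the $X_b$ gives $\beta$. ∎

**Proposition 2.** *Let $\gamma\in\mathcal A$ be $D$-closed of degree at least $n+2$. If $\int\gamma=D\rho$ for a local equivariant form $\rho$, then $\gamma\in D\mathcal A$. The same holds for $(\Omega(J)^{\mathcal G},d)$ and local invariant forms $\rho$.*

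*Proof.* Since $\rho$ has positive degree, each of its polarized components has at least one argument $z$. Integrate by parts to write the component as $\int_MTz$, with no derivative on $z$. Since $z$ is arbitrary, $T$ is unique and hence equivariant. After alternating and symmetrizing, we obtain $\hat\rho\in\mathcal A$ with $\int\hat\rho=\rho$. Replacing $\gamma$ by $\gamma-D\hat\rho$, we may assume that $\int\gamma=0$.

Let $p$ be the largest degree along $M$ that occurs in $\gamma$. Each component of type $(p,q,r)$ has $q+2r=\deg\gamma-p>0$. It satisfies the hypothesis of Lemma 1: for $p=n$ because $\int\gamma=0$, and for $p<n$ by (3) and $D\gamma=0$.

So the sum of these components is $d_M\beta$ with $\beta\in\mathcal A$. By (3), subtracting $D\beta$ from $\gamma$ lowers $p$. After at most $n+1$ steps nothing is left.

The second assertion is the same argument with $X$ omitted. ∎

**Proof of Theorem A.** Condition 1 implies the others, with $\rho=0$ and $\Lambda=0$.

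*2 ⇒ 1.* By Proposition 2, $Q_{\mathcal G}=D\eta$ with $\eta\in\mathcal A$. Let $\eta_1(X)$ be the 1-form part of $\eta(X)$. The 0-form part of the equation is an identity of functions on $J$:
$$Q(-\theta(X))=-\iota_X\,\eta_1(X).$$
Take $X$ equal to $Z\in\mathfrak k$ near $x_0$, and evaluate at $\sigma$. By (2), the left side is $Q(-Z)$ and the right side is $0$. Hence $Q=0$.

This proves the cancellation criterion. Conditions 3 and 4 reduce to condition 2 as in [2] and [1], respectively.

*3 ⇒ 2.* Put $c(X)=\mu(X)+\rho(X)$. We must show that $c=0$. Since $dc(X)=L_X\rho=0$, each $c(X)$ is constant on $\mathcal F$. By equivariance, $c$ then vanishes on commutators.

For $X=(\zeta,\phi)$ compactly supported in a trivializing chart, the bracket of vector fields satisfies
$$[\partial_1,x^1X]-[x^1\partial_1,X]=X+\zeta^1\partial_1 .$$
Here $\partial_1$ may be cut off away from the support of $X$. The right side is $X$ with one component doubled, so it ranges over all such fields. By a partition of unity, commutators span $\operatorname{aut}P$. Thus $c=0$.

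*4 ⇒ 2.* The local form $\rho'=\rho-d\Lambda$ satisfies $d\rho'=\omega$ and $\iota_X\rho'=-\mu(X)$. It is invariant, because $L_X\rho'=\iota_X\omega-d\mu(X)=0$. ∎

**Remarks.** The proof of 2 ⇒ 1 gives more. For every $n$ and every $Q\ne0$ of degree $k$ with $2k\ge n+2$, the class of $\int Q_{\mathcal G}$ in local equivariant cohomology is nonzero. No upper bound on $k$ is needed.

A remark in [1, Part II, §3] says that integration can kill equivariant classes. Its examples are invariant real-valued polynomials in $X$, regarded as constant functions on $J$. These are not differential polynomials in the above sense, so they do not conflict with Proposition 2.

## 5. Proof of Theorem B

### Step 1. Evaluate at the flat jet

This step follows [1, 3]. Let $\mathfrak a$ be the space of polynomial germs $X=(\zeta,\phi)$, with the negative of the vector-field bracket:
$$[X_1,X_2]=\partial_{\zeta_2}X_1-\partial_{\zeta_1}X_2+(0,[\phi_1,\phi_2]).$$
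Then $\mathfrak l$ is a subalgebra, and $\mathfrak a=V\oplus\mathfrak l\oplus\mathfrak n$ as an $\mathfrak l$-module. Here $V$ consists of the constant vector fields, and $\mathfrak n$ is defined by $\zeta(0)=0$ and $\lambda(X)=0$.

All cochains will depend on finitely many Taylor coefficients. They form the algebra $\bigwedge\mathfrak l^*\otimes E$, where $E$ is the algebra of such alternating forms on $V\oplus\mathfrak n$.

For an invariant form $\eta$ on $\mathcal O$, put $(\psi\eta)(X_1,\dots,X_r)=\eta_o(X_1,\dots,X_r)$. Inserting $L_{X_i}\eta=0$ in the usual formula for $d\eta$ gives, with our bracket,
$$d\eta(X_0,\dots,X_r)=\sum_{i<j}(-1)^{i+j}\eta([X_i,X_j],X_0,\dots,\hat X_i,\dots,\hat X_j,\dots,X_r).$$
So $\psi$ is a homomorphism of differential algebras into the Chevalley–Eilenberg cochains of $\mathfrak a$. By (2), elements of $\mathfrak k$ are vertical at $o$, so $\psi$ sends basic forms to $\mathfrak k$-basic cochains.

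By (1), $\psi\Theta=\lambda$. Hence $\psi$ sends the curvature of $\Theta$ to the $\mathfrak l$-equivariant form
$$R(X_1,X_2)=[\lambda X_1,\lambda X_2]-\lambda[X_1,X_2].$$
This form pairs only $V$ with $\mathfrak n$, by $R(u,X)=\lambda(\partial_uX)$. Therefore $\psi\alpha$ is the map
$$\textstyle\bigwedge\mathfrak l^*\otimes S^{\le n}\mathfrak l^*\to\bigwedge\mathfrak l^*\otimes E,\qquad a\otimes f\mapsto a\otimes f(R).$$
It suffices to show that this map is an isomorphism on $\mathfrak k$-basic cohomology.

### Step 2. Divide by a determinant

**Lemma 3.** *The map $f\mapsto f(R)$ is injective on $S^{\le n}\mathfrak l^*$. Its image contains every $\mathfrak{gl}_n$-invariant element of $E$.*

*Proof.* For $\xi\in V^*$, $v\in V$ and $y\in\mathfrak g$, put
$$b^m(\xi,v,y)=\Big(\frac{\xi^{m+1}}{m+1}\,v,\ \xi^my\Big)\in\mathfrak a.$$
Powers of linear forms span the polynomials. So the $b^0$ span $\mathfrak l$, and the $b^m$ with $m\ge1$ span $\mathfrak n$. We have $R(u,b^1)=\xi(u)\,b^0$, and $R(u,b^m)=0$ for $m>1$.

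Write $b_i^m=b^m(\xi_i,v_i,y_i)$ and $\Delta=\det(\xi_i(u_j))_{i,j\le k}$. For a symmetric $k$-linear form $f$ on $\mathfrak l$,
$$f(R)(u_1,\dots,u_k,b^1_1,\dots,b^1_k)=\pm k!\;\Delta\; f(b^0_1,\dots,b^0_k), \tag{5}$$
with a sign depending only on $k$. On all other types of arguments $f(R)$ vanishes. For $k\le n$ the polynomial $\Delta$ is nonzero, so (5) proves injectivity.

Now let $c\in E$ be $\mathfrak{gl}_n$-invariant. For fixed $m_1,\dots,m_q\ge1$, consider
$$\Phi=c(u_1,\dots,u_k,b_1^{m_1},\dots,b_q^{m_q}).$$
This is a polynomial in the $u_j,\xi_i,v_i,y_i$. Let the variables be complex. Then $\Phi$ is $GL_n(\mathbb C)$-invariant.

*Claim: $\Phi$ vanishes wherever the $q\times k$ matrix $(\xi_i(u_j))$ has rank less than $k$.*

At such a point, a nontrivial combination of the $u_j$ is killed by all the $\xi_i$. Since $c$ is alternating, we may assume that this combination is $u_1$, and that $u_1\ne0$. Let $g_t$ multiply $u_1$ by $t$ and fix a complementary hyperplane. Then $g_t$ fixes every $\xi_i$, so
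$$\Phi(u,\xi,v,y)=\Phi(g_tu,\xi,g_tv,y).$$
As $t\to0$, all the arguments converge and $g_tu_1\to0$. This proves the claim.

Suppose that $\Phi$ is not identically zero. The claim gives $k\le q$ and $k\le n$. Invariance under scalar matrices gives $k=\sum m_i\ge q$. Hence $k=q$ and every $m_i=1$.

The claim now says that $\Phi$ vanishes on $\{\Delta=0\}$. The polynomial $\Delta$ is square-free, since it has degree at most one in each coordinate. By the Nullstellensatz, $\Delta$ divides $\Phi$.

Both $\Phi$ and $\Delta$ are linear in each $u_j$, so $\Phi/\Delta$ is independent of the $u_j$. In the $i$-th group of variables, $\Phi$ is the sum of a term of bidegree $(2,1)$ in $(\xi_i,v_i)$ and a term bilinear in $(\xi_i,y_i)$. So $\Phi/\Delta$ is the sum of a term bilinear in $(\xi_i,v_i)$ and a term linear in $y_i$. In other words, it is a linear function of $b_i^0$.

Exchanging two groups of variables changes the sign of both $\Phi$ and $\Delta$. Thus $\Phi/\Delta$ is a symmetric multilinear form in $b_1^0,\dots,b_k^0$. By (5), $c$ lies in the image. ∎

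### Step 3. Contract the quotient

Let $S\subset E$ be the image in Lemma 3, which is an $\mathfrak l$-submodule. On basic elements, $\psi\alpha$ is identified with the inclusion of complexes
$$\textstyle W=(\bigwedge\mathfrak p^*\otimes S)^{\mathfrak k}\ \subset\ C=(\bigwedge\mathfrak p^*\otimes E)^{\mathfrak k}.$$
We show that $C/W$ is acyclic, using the Casimir homotopy of Whitehead and Kuga [12, II.2].

Choose bases $p_a$ of $\mathfrak p$ and $k_i$ of $\mathfrak{so}_n$ that are orthonormal for $\langle B_1,B_2\rangle=\operatorname{tr}(B_1B_2^T)$. Let $\lambda^a\in\mathfrak p^*$ be dual to $p_a$, and let $\iota_a$ be contraction with $p_a$. Let $\pi$ denote the action of $\mathfrak l$ on the factor $E$. Put
$$d_0=\sum_a\lambda^a\pi(p_a),\qquad \delta=\sum_a\iota_a\pi(p_a).$$
These operators commute with $\mathfrak k$, so they preserve $C$ and $W$.

On $C$ we have $d=d_0+d_+$, where $d_+$ raises the degree in $E$. To see this, discard all terms with a factor in $\mathfrak k^*$, since they cancel in the differential of a basic cochain. Then $d\lambda^a$ becomes $R^a\in E$, because $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. For $e\in E$, Cartan's formula $\iota_Zde=\pi(Z)e$ shows that $de$ becomes $d_0e$ plus an element of $E$.

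Direct expansion gives
$$d_0\delta+\delta d_0=\sum_a\pi(p_a)^2+\sum_{a,b}\lambda^a\iota_b\,\pi([p_a,p_b]).$$
Since $\langle[p_a,p_b],k_i\rangle=-\langle[k_i,p_a],p_b\rangle$, the last sum is $\sum_i\operatorname{ad}^*(k_i)\,\pi(k_i)$, with $\operatorname{ad}^*$ acting on $\bigwedge\mathfrak p^*$. On $\mathfrak k$-invariant elements, $\operatorname{ad}^*(k_i)=-\pi(k_i)$. Hence, on $C$,
$$d_0\delta+\delta d_0=\Box:=\sum_a\pi(p_a)^2-\sum_i\pi(k_i)^2.$$

The space $E$ is a direct sum of finite-dimensional tensor representations of $\mathfrak{gl}_n$. For their Euclidean inner products, $\pi(p_a)$ is symmetric and $\pi(k_i)$ is skew. So $\Box$ is a sum of nonnegative symmetric operators. It is diagonalizable, and its kernel on $E$ is $E^{\mathfrak{gl}_n}$.

By Lemma 3, the kernel of $\Box$ on $C$ lies in $W$. Thus $\Box$ is invertible on $C/W$.

The operator $\Box$ preserves the degree in $E$, while $d\delta+\delta d-\Box$ raises it. That degree is bounded in each total degree, so $d\delta+\delta d$ is also invertible on $C/W$. A complex with a null-homotopic automorphism is acyclic.

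Therefore $\psi\alpha$ is an isomorphism on basic cohomology, and $\alpha$ is injective. This proves part 1.

### Step 4. Characteristic forms

In $W_{(n)}(\mathfrak l)$, apply $Q$ to the curvature of the $\mathfrak k$-component of the universal connection. This gives a basic cocycle $\tilde Q$ with $\alpha\tilde Q=Q(F)$.

Restriction from $\mathfrak l$ to $\mathfrak k$ is a cochain map into the basic part of $W_{(n)}(\mathfrak k)$. That complex is $(S^{\le n}\mathfrak k^*)^{\mathfrak k}$ with zero differential, and $\tilde Q$ restricts to $Q$ when $k\le n$. So $Q\neq0$ implies $[\tilde Q]\ne0$, and part 2 follows from part 1. ∎

The corollaries in [1] follow at once. The statement for connections alone is obtained by pulling back to $J$. The statements for $\operatorname{Aut}^+P$ hold because forms invariant under that group are $\mathcal G$-invariant. By Proposition 2, the nonzero classes of degree at least $n+2$ in Theorem B integrate to nonzero classes in the local invariant cohomology of $\mathcal F$.
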